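\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathsf d}

\begin{document}

\title[Inhomogeneous Navier--Stokes equations]{Partial regularity at the blow-up time for the 3D inhomogeneous incompressible Navier--Stokes system with arbitrary density ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the blow-up set of a strong solution of the three-dimensional inhomogeneous incompressible Navier--Stokes equations has Hausdorff dimension at most one. This is the Caffarelli--Kohn--Nirenberg dimension. The initial density is H\"older continuous and lies between two arbitrary positive constants, and nothing is assumed to be small. For merely bounded densities, we show that the flow map stays bi-H\"older up to the blow-up time, with exponents arbitrarily close to one, outside a set of dimension at most one. We also show that, for every finite energy weak solution, the two phases of a density patch remain open sets up to null sets at all times. The proofs combine a Duhamel formula with frozen density and a multiscale change of variables that does not involve the pressure.
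\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of the singular set for the inhomogeneous incompressible Navier--Stokes system in $\R^3$:
\begin{equation}\label{INS}
\begin{cases}
\p_t\rho+u\cdot\na\rho=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\na P=0,\\
\dv u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$. The system is invariant under
\begin{equation}\label{scaling}
(\rho,u,P)(t,x)\mapsto(\rho,\,ru,\,r^2P)(r^2t,rx),\qquad r>0 .
\end{equation}

We begin with the case of constant density. Following Scheffer \cite{Sch76}, Caffarelli, Kohn and Nirenberg \cite{CKN} proved that the singular set of a suitable weak solution has zero one-dimensional parabolic Hausdorff measure. In particular, the blow-up set of a strong solution has dimension at most one. This dimension cannot be lowered for solutions of the Navier--Stokes inequality \cite{Sch87}. On the Lagrangian side, weak solutions belong to $L^1_tL^\infty_x$ \cite{FGT}, and almost every particle has a unique trajectory \cite{RS,Gal}.

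For variable density, global weak solutions are due to Kazhikhov \cite{K74}, Simon \cite{S90} and Lions \cite{PL96}. Local strong solutions were constructed by Ladyzhenskaya and Solonnikov \cite{LS}, and for merely bounded density in \cite{PZZ,DM}. Kim \cite{Kim} proved a Serrin-type continuation criterion. Critical initial velocities with rough density are treated in \cite{Z20,HSWZ,HSWZZ}. Recently Hu, Nguyen, Shao, Wei, Zhang and Zhang \cite{HNSWZZ} obtained local strong solutions for $u_0\in L^2\cap\mathrm{VMO}^{-1}$ and $\rho_0\in C^1$ bounded away from zero, with no restriction on the ratio $\sup\rho_0/\inf\rho_0$.

These results leave open how such a solution can break down. We know of no published bound on the spatial size of the singular set of \eqref{INS} when the density is not constant. Two obstacles stand in the way of the classical argument. First, the pressure contains the term $(-\Delta)^{-1}\p_t\dv(\rho u)$, which is not controlled by the energy. Second, the density is only transported, so at the blow-up time it may be discontinuous even if $\rho_0$ is smooth.

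\subsection{Functional setting and main results}

We assume throughout that
\[
1\le\rho_0\le\kappa<\infty,\qquad u_0\in L^2_\sigma:=\{f\in L^2(\R^3):\dv f=0\}.
\]
The constant $\kappa$ is arbitrary. Any other positive lower bound $c$ is reduced to $1$ by passing to $(c^{-1}\rho,cu)(ct,x)$. We write $\PP$ for the Leray projection, $\dim$ for Hausdorff dimension, and $d(x,y):=\min\{1,|x-y|\}$. We fix $T<\infty$.

A \emph{weak solution} on $[0,T]$ is a distributional solution of \eqref{INS} with
\[
1\le\rho\le\kappa,\qquad u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1).
\]
We use the representatives for which $\rho$ and $\PP(\rho u)$ are weakly continuous in time, with initial values $\rho_0$ and $\PP(\rho_0u_0)$. A \emph{trajectory} is an absolutely continuous curve with $\dot X=u(t,X)$ for a.e.\ $t$.

A weak solution is \emph{strong on $[0,T)$} if, for all $0<T_1<T_2<T$,
\[
u\in L^2(0,T_2;H^2),\qquad \na u\in L^1(0,T_2;L^\infty),\qquad u\in L^\infty((T_1,T_2)\times\R^3).
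\]
For $u_0\in H^1$ such a solution exists up to a maximal time \cite{PZZ,DM}. The solutions of \cite{HNSWZZ} enter this class after a shift of the initial time. For $t<T$ the flow $X_t$ of a strong solution is bi-Lipschitz, and $\rho(t)=\rho_0\circ X_t^{-1}$.

We call $x_0$ \emph{regular} if, for some $r,\gamma>0$,
\[
\sup_{T-r^2<t<T}\|(\rho,u)(t)\|_{C^\gamma(B_r(x_0))}<\infty .
\]
The remaining points form the closed \emph{singular set} $S$. It contains every point near which $u$ is unbounded as $t\to T$.

Our main result is the following.

\begin{thm}\label{thm1}
Let $(\rho,u)$ be a strong solution of \eqref{INS} on $[0,T)$. If $\rho_0$ is locally H\"older continuous, then
\[
\dim S\le1 .
\]
More generally, if $\rho_0$ is locally H\"older continuous outside a closed set $F$, then $\dim S\le\max\{1,\dim F\}$.
\end{thm}

The main step is a statement about the flow, which requires no regularity of the density.

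\begin{thm}\label{thm2}
Let $(\rho,u)$ be a strong solution on $[0,T)$. Then $X_t$ converges uniformly to a map $X_T$ as $t\to T$. There is a set $\mathcal E$ with $\dim\mathcal E\le1$ such that each $x_0\notin\mathcal E$ equals $X_T(a)$ for exactly one $a$. For this $a$ and every $\vartheta\in(0,1)$ there is a constant $C$ such that
\begin{equation}\label{biH}
d(X_t(a),X_t(b))\le C\,d(X_s(a),X_s(b))^{1-\vartheta}\qquad\text{for all }b\in\R^3,\ s,t\in[0,T].
\end{equation}
\end{thm}

The same method gives a result for all times. It bears on Lions' density patch problem \cite{PL96} for large three-dimensional data.

\begin{thm}\label{thm3}
Every weak solution satisfies $u\in L^1(0,T;C_0(\R^3))$, and almost every point is the starting point of exactly one trajectory. Suppose that $\rho_0=\rho_1\mathbf 1_D+\rho_2\mathbf 1_{D^c}$, where $\rho_1\ne\rho_2$ are constants and $|\p D|=0$. Then for every $t\in[0,T]$ there are disjoint open sets $D_1(t)$, $D_2(t)$, whose union has full measure, such that $\rho(t)=\rho_i$ a.e.\ on $D_i(t)$.
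\end{thm}

\begin{rmk}
Theorem \ref{thm1} reaches the dimension of \cite{CKN}, but it does not give $\mathcal H^1(S)=0$. The loss comes only from the set $\mathcal E$. The theorem concerns the first singular time. For a patch, it does not improve on the dimension of the interface. Vacuum is not covered.
\end{rmk}

\begin{rmk}
If $\rho_0$ is only continuous, the proof shows the following. Outside a set of dimension at most one, and for every $q<\infty$, $u$ belongs to $L^q$ in some backward neighbourhood of $(T,x_0)$.
\end{rmk}

\subsection{Ideas and outline}

To prove Theorem \ref{thm2}, we must prevent every other particle from approaching a typical one. Suppose that the two particles are at distance $\ell$. We split the velocity at the scale $\ell^N$, where $N$ is large and depends on $\kappa$.

Below this scale we freeze the density in time and derive a Duhamel formula for the resulting Stokes semigroup. For large $\kappa$ we obtain only a very weak spatial decay of the resolvent. Any power of decay suffices, however, once $N$ is large. This gives a localized form of the $L^1_tL^\infty_x$ bound of \cite{FGT}.

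At larger scales we do not estimate $\int|\na u|\,dt$ at all. The momentum equation shows that the component of $u$ at scale $2^{-j}$ is a time derivative plus a quadratic term. We remove the time derivatives one scale at a time, by changes of variables close to the identity. What remains is bounded by a potential of the dissipation $|\na u|^2$, up to a factor $\log(1/\ell)$. This potential is integrable against every Frostman measure of dimension greater than one, and a stopping-time argument concludes.

Theorem \ref{thm2} makes the density nearly constant near most points at time $T$. There we prove an $\e$-regularity criterion that uses neither the pressure nor a local energy inequality.

Several ideas come from earlier work. Differentiating a time-dependent resolvent goes back to Kato and Tanabe \cite{KT}, and a freezing of the density in space is the method of \cite{HNSWZZ}. Nonlocal decay for rough Stokes resolvents was studied by Tolksdorf \cite{Tol}. Integrating the momentum equation in time along the flow is familiar for compressible fluids \cite{Des}. One-sided estimates for flows appear in \cite{CC,Gal}. In Section \ref{sec6} we use a harmonic decomposition in the spirit of Wolf \cite{Wolf}, a pigeonholed sphere as in Tao \cite{Tao}, and the perturbation of $\PP(\rho u)$ from \cite{HSWZZ}.

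Section \ref{sec2} contains the Duhamel formula. Sections \ref{sec3} and \ref{sec4} treat the two frequency ranges. Section \ref{sec5} proves Theorems \ref{thm2} and \ref{thm3}, and Section \ref{sec6} proves Theorem \ref{thm1}. Two linear estimates are proved in the Appendix. Implicit constants may depend on $\kappa$, $T$ and the energy norm of the solution, except in Lemmas \ref{decay} and \ref{pert}, where they do not depend on the solution.

\section{Preliminaries}\label{sec2}

Let $\mathbb S:=\{\la\ne0:|\arg\la|\le3\pi/4\}$ and $\Gamma:=\p\mathbb S$. Fix a measurable function $1\le\rho(x)\le\kappa$. For $\la\in\mathbb S$ and $f\in H^{-1}$, let $R_\la f$ be the solution $z\in H^1_\sigma$ of
\[
\la\rho z-\Delta z+\na\pi=f,\qquad\dv z=0 ,
\]
given by the Lax--Milgram lemma. We write $\|f\|_\omega^2=\int|f|^2\omega\,dx$.

\begin{lem}\label{weight}
There is $\beta=\beta(\kappa)\in(0,1/2]$ with the following property. Let $\la\in\mathbb S$, $y\in\R^3$, $|\la|^{-1/2}\le L\le\infty$ and $\omega(x)=(1+|x-y|/L)^{-\beta}$. Then, for $f_0,f_1\in L^2$,
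\[
|\la|\,\|R_\la(f_0+\dv f_1)\|_\omega\lesssim\|f_0\|_\omega+|\la|^{1/2}\|f_1\|_\omega .
\]
\end{lem}

The proof is in the Appendix.

Let $A$ be the nonnegative self-adjoint operator on $L^2_\sigma(\rho\,dx)$ associated with the form $\int|\na f|^2$. Thus $-\Delta f=\PP(\rho Af)$ and $(\la+A)^{-1}f=R_\la(\rho f)$. Moreover $\|A^{1/2}f\|_{L^2}\simeq\|\na f\|_{L^2}$ and $\|Af\|_{L^2}\simeq\|\na^2f\|_{L^2}$. Put
\[
G_\la f:=\bigl(\la\na(\la+A)^{-1}f,\ |\la|^{1/2}A(\la+A)^{-1}f\bigr).
\]
For $\la\in\mathbb S$ and $x\ge0$, both $|\la|x^{1/2}/|\la+x|$ and $|\la|^{1/2}x/|\la+x|$ are $\lesssim\min\{x,|\la|\}^{1/2}$. The spectral theorem therefore gives
\begin{equation}\label{G}
\|\na^iG_\la f\|_{L^2}\lesssim\min\bigl\{\|\na^{i+1}f\|_{L^2},\ |\la|^{1/2}\|\na^if\|_{L^2}\bigr\},\qquad i=0,1 .
\end{equation}
In particular,
\begin{equation}\label{uG}
\bigl\||u||G_\la u|\bigr\|_{L^2}\le\|u\|_{L^6}\|G_\la u\|_{L^3}\lesssim|\la|^{1/4}\|\na u\|_{L^2}^2 .
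\end{equation}

Now let $(\rho,u)$ be a weak solution. We form $A_t$, $R_\la$ and $G_\la$ with the density $\rho(t)$, and set
\begin{gather*}
w(t,s):=e^{-sA_t}u(t),\qquad v_\la:=(\la+A_t)^{-1}u(t),\qquad a_\la:=u-\la v_\la,\\
\zeta_\la:=-R_\la\bigl(\la\rho\,u\cdot\na v_\la+\dv(\rho u\otimes a_\la)\bigr).
\end{gather*}
Here $\dv(u\otimes a)=\p_i(u_ia)$. Since $G_\la u=(\la\na v_\la,|\la|^{1/2}a_\la)$, Lemma \ref{weight} gives
\begin{equation}\label{zeta}
|\la|\,\|\zeta_\la\|_\omega\lesssim\bigl\||u||G_\la u|\bigr\|_\omega .
\end{equation}

\begin{lem}\label{duh}
For $t\in[0,T]$ and $s>0$,
\[
w(t,s)=e^{-(t+s)A_0}u_0+\int_0^tZ(\tau,t+s-\tau)\,d\tau,\qquad
Z(\tau,\sigma):=\frac1{2\pi i}\int_\Gamma e^{\la\sigma}\zeta_\la(\tau)\,d\la .
\]
\end{lem}

\begin{proof}
For $f,g\in H^1$ the transport equation gives
\[
\frac d{dt}\int\rho f\cdot g=\int\rho u\cdot\na(f\cdot g),
\]
and the right side is $O(\|u\|_{L^3}\|f\|_{H^1}\|g\|_{H^1})$. So the invertible operator $\la\rho-\Delta:H^1_\sigma\to(H^1_\sigma)'$ is absolutely continuous in $t$. By the momentum equation, so is $\rho u\in(H^1_\sigma)'$. Hence $v_\la$ is absolutely continuous in $H^1_\sigma$. Differentiating $(\la\rho-\Delta)v_\la=\rho u$, we get in $(H^1_\sigma)'$
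\begin{align*}
(\la\rho-\Delta)\p_tv_\la&=\Delta u-\dv(\rho u\otimes u)-\la\bigl(\rho u\cdot\na v_\la-\dv(\rho u\otimes v_\la)\bigr)\\
&=\Delta u-\la\rho\,u\cdot\na v_\la-\dv(\rho u\otimes a_\la).
\end{align*}
Since $(\la\rho-\Delta)a_\la=-\Delta u$, this means that $\p_tv_\la-\la v_\la=\zeta_\la-u$.

Let $\Gamma'$ be $\Gamma$ with the part near $0$ replaced by an arc in $\mathbb S$. Then
\[
w(\tau,\sigma)=\frac1{2\pi i}\int_{\Gamma'}e^{\la\sigma}v_\la(\tau)\,d\la,\qquad\int_{\Gamma'}e^{\la\sigma}d\la=0 .
\]
Therefore $\frac d{d\tau}w(\tau,t+s-\tau)=\frac1{2\pi i}\int_{\Gamma'}e^{\la(t+s-\tau)}\zeta_\la\,d\la$. By \eqref{uG} and \eqref{zeta}, $\|\zeta_\la\|_{L^2}\lesssim|\la|^{-3/4}\|\na u\|_{L^2}^2$. This justifies the exchange of integrals and allows us to shrink the arc to the origin.
\end{proof}

Finally we fix our mollifier. Let $\phi\in C_c^\infty(B_{1/2})$ be radial, with $\int\phi=1$ and $\int|x|^2\phi=0$. Put
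\[
r_j=2^{-j},\qquad\phi_j=r_j^{-3}\phi(\cdot/r_j),\qquad U_j=\phi_j*u,\qquad u_j=U_j-U_{j-1}\quad(j\ge1).
\]
The radial function $\phi_0-\phi_{-1}$ has vanishing zeroth and second moments. By Newton's theorem, applied twice, it equals $\Delta^2\psi$ for some $\psi\in C_c^\infty(B_1)$. With $\psi_j=r_j\psi(\cdot/r_j)$ we have $u_j=\Delta^2\psi_j*u$. Convolving the momentum equation with $\curl\curl\psi_j$ removes the pressure:
\begin{equation}\label{Xi}
\p_t\Xi_j=-u_j+\Theta_j,
\end{equation}
where
\[
\Xi_j:=\curl\curl\bigl(\psi_j*(\rho u)\bigr),\qquad\Theta_j:=-\curl\curl\bigl(\psi_j*\dv(\rho u\otimes u)\bigr).
\]

\section{Estimates for high frequencies}\label{sec3}

In this section $(\rho,u)$ is any weak solution. For $\mu>0$ we abbreviate
\[
\mathcal N(t,\mu):=|u|\,|G_\la u|,\qquad\la=\mu e^{\pm3\pi i/4}.
\]
The two signs give the same function, by complex conjugation.

\begin{prop}\label{high}
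Let $\Omega\subset\R^3$ be open and $0<H,\ell\le1$. Let $\Omega^\ell$ be the $\ell$-neighbourhood of $\Omega$. Then
\begin{equation}\label{H1}
\int_0^T\|u(t)-w(t,H)\|_{L^\infty(\Omega)}dt\lesssim\frac{H^{\beta/4}}{\ell}
+\int_0^T\!\!\int_0^\infty\min\{H,\mu^{-1}\}^{1/4}\|\mathcal N(t,\mu)\|_{L^2(\Omega^\ell)}\frac{d\mu}\mu\,dt .
\end{equation}
Moreover,
\begin{equation}\label{H2}
[w(t,H)]_{C^{1/2}}\lesssim H^{-1/2}\|\na u(t)\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
The bound \eqref{H2} follows from $[w]_{C^{1/2}}\lesssim\|\na^2w\|_{L^2}\simeq\|A_tw\|_{L^2}$.

Let $y\in\Omega$, $0<s\le H$ and $B=B_{\sqrt s}(y)$. The field $\p_sw$ solves the steady Stokes system with force $-\rho\,\p_s^2w$. By Lemma \ref{stokes},
\[
|\p_sw(t,s,y)|\lesssim s^{-3/4}\bigl(\|\p_sw\|_{L^2(B)}+s\|\p_s^2w\|_{L^2(B)}\bigr).
\]
For $\sigma\ge s$ and $\la\in\Gamma$ with $|\la|=\mu$, apply \eqref{zeta} with $L=\max\{\sigma,\mu^{-1}\}^{1/2}$. The weight is at least $1/2$ on $B$, and at most $(L/\ell)^\beta$ outside $\Omega^\ell$. Using \eqref{uG} outside $\Omega^\ell$, we find
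\[
\mu\|\zeta_\la(\tau)\|_{L^2(B)}\lesssim(1+\mu\sigma)\Lambda(\tau,\mu),
\]
where
\[
\Lambda:=\|\mathcal N\|_{L^2(\Omega^\ell)}+\ell^{-\beta/2}\mu^{(1-\beta)/4}\|\na u\|_{L^2}^2 .
\]
Consequently
\[
\|\p_\sigma Z\|_{L^2(B)}+s\|\p_\sigma^2Z\|_{L^2(B)}\lesssim\int_0^\infty e^{-\mu\sigma/2}\Lambda\,d\mu,
\]
and Lemma \ref{duh} yields
\[
\sup_\Omega|\p_sw(t,s)|\lesssim s^{-3/4}\Bigl(\frac1{t+s}+\int_0^t\!\int_0^\infty e^{-\mu(t+s-\tau)/2}\Lambda(\tau,\mu)\,d\mu\,d\tau\Bigr).
\]
We integrate over $t\in(0,T)$ and $s\in(0,H)$. The first term contributes $O(H^{1/8})$. In the second, the $t$-integral gives a factor $2/\mu$, and the $s$-integral gives $\min\{H,\mu^{-1}\}^{1/4}$. To obtain \eqref{H1} it remains to note that
\[
\int_0^\infty\min\{H,\mu^{-1}\}^{1/4}\mu^{(1-\beta)/4}\frac{d\mu}\mu\lesssim H^{\beta/4}.\qedhere
\]
\end{proof}

For $\ell=2^{-n}$ with $n\ge1$, let $\mathcal K_\ell$ be the family of closed dyadic cubes of side $\ell$. The next estimate is summable over the cubes and has no logarithmic loss.

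\begin{lem}\label{bilin}
For a.e.\ $t$,
\[
\int_{\ell^{-18}}^\infty\mu^{-1/4}\sum_{K\in\mathcal K_\ell}\|\mathcal N(t,\mu)\|_{L^2(5K)}\frac{d\mu}\mu\lesssim\|u(t)\|_{H^1}^2 .
\]
\end{lem}

\begin{proof}
Write $u=\sum_{k\ge n}f_k$, where $f_n$ has spectrum in $\{|\xi|\le2^n\}$ and, for $k>n$, $f_k$ has spectrum in $\{2^{k-1}<|\xi|\le2^k\}$. Put $\alpha_k=2^k\|f_k\|_{L^2}$. Then $\alpha_n\le\ell^{-1}\|u\|_{L^2}$ and $\sum_{k>n}\alpha_k^2\lesssim\|\na u\|_{L^2}^2$.

Let $\langle f\rangle_q:=(\sum_K\|f\|_{L^q(5K)}^2)^{1/2}$. Sobolev's inequality on cubes of side $2^{-k}\le\ell$ gives $\langle f_k\rangle_\infty\lesssim2^{k/2}\alpha_k$. By interpolation with $q=2$, $\langle f_k\rangle_3\lesssim2^{-k/2}\alpha_k$. Let $\theta_l=\min\{1,2^{-l}\sqrt\mu\}$. By \eqref{G},
\[
\langle G_\la f_l\rangle_2\lesssim\theta_l\alpha_l,\qquad
\langle G_\la f_l\rangle_6\lesssim\|\na G_\la f_l\|_{L^2}+\ell^{-1}\|G_\la f_l\|_{L^2}\lesssim2^l\theta_l\alpha_l .
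\]
Use H\"older's inequality with exponents $(\infty,2)$ if $k\le l$, and $(3,6)$ if $k>l$. Together with the Cauchy--Schwarz inequality in $K$, this gives
\[
\sum_K\bigl\||f_k||G_\la f_l|\bigr\|_{L^2(5K)}\lesssim2^{-|k-l|/2}\,2^{l/2}\theta_l\,\alpha_k\alpha_l .
\]
After integration in $\mu$, the left side of the claim is bounded by a constant times
\[
\sum_{k,l\ge n}2^{-|k-l|/2}\min\{1,2^l\ell^9\}^{1/2}\alpha_k\alpha_l .
\]
The terms with $k,l>n$ sum to $O(\|\na u\|_{L^2}^2)$. If $\min\{k,l\}=n$, then
\[
\min\{1,2^l\ell^9\}^{1/2}\le(2^l\ell^9)^{1/4}\le2^{|k-l|/4}\ell^2,
\]
and the factor $\ell^2$ compensates for $\alpha_n$.
\end{proof}

\begin{prop}\label{amalg}
We have $u\in L^1(0,T;C_0(\R^3))$. There is an integer $N=N(\kappa)$ such that, for every $R$,
\begin{equation}\label{am}
\sup_{n\ge1}\int_0^T\sum_{K\in\mathcal K_{2^{-n}},\ K\cap B_R\ne\emptyset}\|u-U_{Nn}\|_{L^\infty(K)}\,dt<\infty .
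\end{equation}
\end{prop}

\begin{proof}
Take $\Omega=\R^3$ in \eqref{H1}. The double integral is finite for $H=1$, by \eqref{uG} for small $\mu$ and by Lemma \ref{bilin} with $\ell=1/2$ for large $\mu$. By dominated convergence it tends to $0$ with $H$. Since $w(\cdot,H)\in L^\infty(0,T;H^2)$, the first claim follows.

Now let $\ell=2^{-n}$ and $H=\ell^{N_1}$, where $N_1\ge32/\beta$ is an integer. Let $N=N_1+6$. By \eqref{H2},
\[
\|u-U_{Nn}\|_{L^\infty(K)}\lesssim\|u-w(t,H)\|_{L^\infty(3K)}+\ell^3\|\na u\|_{L^2}.
\]
Apply \eqref{H1} to the interior of $3K$, and sum over the $O(\ell^{-3})$ cubes that meet $B_R$. The range $\mu\ge\ell^{-18}$ is bounded by Lemma \ref{bilin}. By \eqref{uG}, all other terms add up to
\[
O\bigl(\ell^{-3}(\ell^3+\ell^{-1}H^{\beta/4}+\ell^{-9/2}H^{1/4})\bigr)=O(1).\qedhere
\]
\end{proof}

\section{Estimates for low and intermediate frequencies}\label{sec4}

Fix $\e\in(0,1)$ and an integer $N\ge1$. Let $X$ be a trajectory of a weak solution on a time interval $I$. We say that a function $g(t)\ge1$ \emph{controls} $X$ if the following holds for a.e.\ $t\in I$ and all $n\ge1$. With $\ell=2^{-n}$, $J=Nn$ and $\ell_j:=\max\{r_j,\ell\}$,
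\begin{equation}\label{c1}
|u(t,X(t))|^2\le g,\qquad|u-U_J|\le\ell g\quad\text{on }\overline{B_\ell(X(t))},
\end{equation}
and, for $0\le j\le J$ and $|y-X(t)|\le4\ell_j$,
\begin{equation}\label{c2}
r_j^{-3}\int_{B_{r_j}(y)}\bigl(|u|^2+\ell_j^{-\e}|u-\bar u|^2\bigr)dx\le\frac{\ell_j}{r_j}\,g .
\end{equation}
Here $\bar u$ is the mean of $u$ over the ball. Constants in this section depend only on $\kappa$, $\e$ and $N$.

\begin{prop}\label{normal}
Let $g\in L^1(I)$ control $X$. Let $X'$ be a trajectory with $|X'-X|\le\ell=2^{-n}$ on $I$. Then, for all $s,t\in I$,
\[
|X'(t)-X(t)|\le2|X'(s)-X(s)|+Cn\ell\int_Ig\,d\tau .
\]
\end{prop}

\begin{proof}
Put
\[
M_j:=(g\ell_j/r_j)^{1/2},\qquad m_j:=\ell_j^{\e/2}M_j,\qquad\mathcal B_j(t):=\overline{B_{4\ell_j}(X(t))}.
\]
The kernels defining $U_j$, $U_{j-1}$, $u_j$, $\Xi_j$ and $\Theta_j$ are supported in $B_{r_j}$, and the kernel of $u_j$ has mean zero. So \eqref{c2} gives, on $\mathcal B_j$ and for $k\le3$,
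\begin{equation}\label{sizes}
\begin{aligned}
r_j^k\bigl(|\na^kU_j|+|\na^kU_{j-1}|\bigr)&\lesssim M_j,&\qquad r_j^k|\na^ku_j|&\lesssim m_j,\\
r_j^k|\na^k\Xi_j|&\lesssim r_j^2M_j,& r_j^k|\na^k\Theta_j|&\lesssim r_jM_j^2 .
\end{aligned}
\end{equation}

\noindent\textbf{(i) Truncated correctors.} Let $\eta=1/(4J)$. For $1\le j\le J$ define
\[
\xi_j(t):=\max_{k\le2}\ r_j^{k-1}\sup_{\mathcal B_j(t)}|\na^k\Xi_j|,\qquad
\theta_j:=\min\{1,(2-2\xi_j/\eta)_+\},\qquad W_j:=\theta_j(t)\,\Xi_j .
\]
Then $\xi_j\lesssim r_jM_j$, and on $\mathcal B_j$
\begin{equation}\label{W}
r_j^{k-1}|\na^kW_j|\le\min\{\eta,Cr_jM_j\},\qquad k\le2 .
\end{equation}
By \eqref{Xi}, \eqref{sizes} and $|\dot X|\le\sqrt g\le M_j$, the function $\xi_j$ is absolutely continuous, with
\[
|\dot\xi_j|\lesssim r_j^{-1}m_j+M_j^2 .
\]
By \eqref{Xi},
\[
\p_tW_j+u_j=(1-\theta_j)u_j+\dot\theta_j\Xi_j+\theta_j\Theta_j .
\]
The first two terms vanish unless $\xi_j\ge\eta/2$, in which case $1\lesssim r_jM_j/\eta$. The second also vanishes if $\xi_j>\eta$. Hence, on $\mathcal B_j$ and for $k\le1$,
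\begin{equation}\label{Wt}
r_j^k|\na^k(\p_tW_j+u_j)|\lesssim r_jM_j^2+\eta^{-1}r_jM_jm_j\lesssim g\ell_j\gamma_j,\qquad\gamma_j:=1+J\ell_j^{\e/2}.
\end{equation}
Note that
\begin{equation}\label{gam}
\sum_{j\le J}\gamma_j\lesssim J+J^2\ell^{\e/2}\lesssim J .
\end{equation}

\noindent\textbf{(ii) The change of variables.} Define $Y_J=X$ and
\[
Y_{j-1}=Y_j+W_j(t,Y_j),\qquad j=J,\dots,1 .
\]
Define $Y_j'$ in the same way, with the same $W_j$, starting from $Y_J'=X'$. By induction and \eqref{W}, we have $|Y_j-X|\le\eta r_j$ and $|Y_j'-X'|\le\eta r_j$. So $Y_j$ and $Y_j'$ lie in $B_{3\ell_j}(X)$. Each step changes their distance by a factor in $[1-\eta,1+\eta]$. Thus
\begin{equation}\label{equiv}
\tfrac34|X'-X|\le|Y_j'-Y_j|\le e^{1/4}|X'-X| .
\end{equation}

Write $\dot Y_j=U_j(t,Y_j)+e_j$, and likewise for $Y_j'$. By \eqref{c1}, $|e_J|+|e_J'|\le2\ell g$. The chain rule gives
\[
e_{j-1}=\bigl(\mathrm{Id}+\na W_j(Y_j)\bigr)e_j+E_j(Y_j),
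\]
where
\[
E_j(y):=\bigl(\p_tW_j+u_j+U_j\cdot\na W_j\bigr)(y)+U_{j-1}(y)-U_{j-1}\bigl(y+W_j(y)\bigr).
\]
Recall that $r_jM_j^2=g\ell_j$. From \eqref{sizes}, \eqref{W} and \eqref{Wt} we obtain
\[
|E_j|+r_j|\na E_j|\lesssim g\ell_j\gamma_j\qquad\text{on }B_{3\ell_j}(X).
\]

\noindent\textbf{(iii) Summation.} The recursion and \eqref{gam} give $|e_j|\lesssim Jg\ell_j$. Using the gradient bounds when $r_j\ge\ell$, and the sup bounds when $r_j<\ell$, we also have
\[
|E_j(Y_j')-E_j(Y_j)|\lesssim g\ell\gamma_j,\qquad|\na W_j(Y_j')-\na W_j(Y_j)|\lesssim\eta\ell/\ell_j .
\]
Subtracting the two recursions, we get
\[
|e'_{j-1}-e_{j-1}|\le(1+\eta)|e_j'-e_j|+Cg\ell\gamma_j .
\]
So $|e_0'-e_0|\lesssim Jg\ell$ by \eqref{gam}. Also $|U_0(Y_0')-U_0(Y_0)|\lesssim\ell\sqrt g$. Therefore
\[
\Bigl|\frac d{dt}(Y_0'-Y_0)\Bigr|\lesssim Jg\ell .
\]
We integrate in time and use \eqref{equiv}, noting that $\frac43e^{1/4}<2$.
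\end{proof}

\begin{prop}\label{holder}
For each $\vartheta\in(0,1)$ there is $\delta=\delta(\vartheta,\kappa,\e,N)>0$ with the following property. If $g$ controls $X$ on $I$ and $\int_Ig\le\delta$, then every trajectory $X'$ on $I$ satisfies
\[
d(X(t),X'(t))\le16\,d(X(s),X'(s))^{1-\vartheta},\qquad s,t\in I .
\]
\end{prop}

\begin{proof}
Let $\Delta(\tau)=|X'(\tau)-X(\tau)|$. We may assume that $\Delta(s)\le1$ and $\Delta(t)>0$. Let $p$ be the least positive integer with $4^{-p}\le\Delta(t)$. Let $q\ge0$ be any integer with $\Delta(s)\le4^{-q}$.

Move from time $s$ towards time $t$. For $p\le i<q$, let $I_i$ be the interval between the first times at which $\Delta$ equals $4^{-i-1}$ and $4^{-i}$. These intervals do not overlap. Proposition \ref{normal} with $\ell=4^{-i}$ gives $\int_{I_i}g\ge c/i$. Summing over $i$, we get $c\log(q/p)\le\delta$. So $p\ge(1-\vartheta)q$ if $\delta$ is small, and
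\[
\min\{1,\Delta(t)\}\le4^{1-p}\le4\cdot4^{-(1-\vartheta)q}.
\]
Taking $q$ as large as possible finishes the proof.
\end{proof}

\section{Regularity of the flow}\label{sec5}

In this section $N$ is the integer of Proposition \ref{amalg}.

\begin{lem}\label{major}
Let $(\rho,u)$ be a weak solution and $\e\in(0,1)$. There is a Borel function $g(t,x)\ge1$ such that $g(t,X(t))$ controls every trajectory $X$. Moreover, given $R,M>0$ and $D>1+\e$, there is $k\in L^1(0,T)$ such that
\[
\int g(t,x)\,d\nu(x)\le k(t)
\]
for every measure $\nu$ on $B_R$ with mass at most $1$ and with $\nu(B_r(x))\le Mr^D$ for all $x$ and $r$.
\end{lem}

\begin{proof}
Take $g=C_\e(1+\mathcal D+h)$, where
\[
\mathcal D(t,x):=\|u\|_{L^2}^2+\int\frac{|\na u(t,y)|^2}{|x-y|^{1+\e}}\,dy,\qquad
h(t,x):=\sum_{n\ge1}2^n\sup_{\overline{B_{2^{-n}}(x)}}|u-U_{Nn}| .
\]
Let $|y-x|\le4\ell_j$ and $0\le i\le j$. Since $\ell_j\le\ell_i$, Poincar\'e's inequality gives
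\[
r_i^{-3}\int_{B_{r_i}(y)}|u-\bar u|^2\lesssim r_i^{-1}\int_{B_{5\ell_i}(x)}|\na u|^2\lesssim r_i^{-1}\ell_i^{1+\e}\,\mathcal D(t,x).
\]
Telescoping the means from $i=0$ to $i=j$, we get $|\bar u|^2\lesssim\mathcal D\ell_j/r_j$ for the mean over $B_{r_j}(y)$. This proves \eqref{c2}. The same argument for balls centred at $x$ gives $|u(t,x)|^2\lesssim\mathcal D(t,x)$, because $u(t)$ is continuous for a.e.\ $t$. The second half of \eqref{c1} follows from the definition of $h$.

Since $D>1+\e$, we have $\int|x-y|^{-1-\e}d\nu(x)\lesssim1+M$. Hence $\int\mathcal D\,d\nu\lesssim(1+M)\|u\|_{H^1}^2$. Also
\[
\int h\,d\nu\lesssim M\sum_{n\ge1}2^{n(1-D)}\sum_{K\in\mathcal K_{2^{-n}},\ K\cap B_{R+1}\ne\emptyset}\|u-U_{Nn}\|_{L^\infty(K)},
\]
and the right side is integrable in time by \eqref{am}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $u\in L^1(0,T;L^\infty)$, the maps $X_t$ converge uniformly to a continuous map $X_T$, and all displacements are bounded. Let $\mathcal A_\vartheta$ be the set of $a$ for which \eqref{biH} holds with some $C$. This set is $\sigma$-compact and increases with $\vartheta$. If $a\in\mathcal A_\vartheta$, then $a$ is the only preimage of $X_T(a)$. It therefore suffices to show, for each $\vartheta$, that the Borel set $\R^3\setminus X_T(\mathcal A_\vartheta)$ has dimension at most one. We then take for $\mathcal E$ the union of these sets over $\vartheta=1/2,1/3,\dots$.

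Suppose that the dimension is greater than one. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there are a compact set $\mathcal C$ disjoint from $X_T(\mathcal A_\vartheta)$, a number $D_0>1$, and a probability measure $\nu$ on $\mathcal C$ with $\nu(B_r(x))\le M_0r^{D_0}$. After decreasing $\vartheta$, we may assume that $D:=(1-\vartheta)D_0>1$. Fix $\e<\min\{1,D-1\}$. Take $g$ from Lemma \ref{major} and $\delta$ from Proposition \ref{holder}.

Let $0<t_1<t_2<T$. For $x\in\mathcal C$, let $X^x$ be the trajectory with $X^x(t_2)=x$. For $t\in[t_1,t_2]$ define
\[
\mathcal C_t:=\Bigl\{x\in\mathcal C:\int_t^{t_2}g(\tau,X^x(\tau))\,d\tau\le\delta\Bigr\}.
\]
Let $\nu_t$ be the image of $\nu|_{\mathcal C_t}$ under $x\mapsto X^x(t)$. By Proposition \ref{holder},
\[
d(x,x')\le16\,d(X^x(t),X^{x'}(t))^{1-\vartheta}\qquad\text{for }x,x'\in\mathcal C_t .
\]
So $\nu_t(B_r(y))\le Mr^D$, and $\nu_t$ is supported in a ball $B_R$. The constants $M$ and $R$ do not depend on $t$, $t_1$ or $t_2$. Let $k$ be the corresponding function in Lemma \ref{major}.

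The flow is bi-Lipschitz on $[t_1,t_2]$. So Lemma \ref{major} also shows that $\int_{t_1}^{t_2}g(\tau,X^x(\tau))\,d\tau$ is finite for $\nu$-a.e.\ $x$. Hence
\begin{align*}
\int\min\Bigl\{\delta,\int_{t_1}^{t_2}g(\tau,X^x(\tau))\,d\tau\Bigr\}d\nu(x)
&\le\int_{t_1}^{t_2}\!\int_{\mathcal C_t}g(t,X^x(t))\,d\nu(x)\,dt\\
&=\int_{t_1}^{t_2}\!\int g(t,\cdot)\,d\nu_t\,dt\le\int_{t_1}^Tk\,dt .
\end{align*}
Fix $t_1$ so close to $T$ that the last integral is less than $\delta$. Then $\mathcal C_{t_1}$ is nonempty for every $t_2\in(t_1,T)$.

By Proposition \ref{holder}, there is thus a label $a(t_2)\in X_{t_2}^{-1}(\mathcal C)$ that satisfies \eqref{biH} with $C=16$ for $s,t\in[t_1,t_2]$. Let $t_2\to T$ along a sequence for which $a(t_2)$ converges to some $a$. Then $X_T(a)\in\mathcal C$, and $a$ satisfies \eqref{biH} on $[t_1,T]$. Since the flow is bi-Lipschitz on $[0,t_1]$, we get $a\in\mathcal A_\vartheta$. This contradicts the choice of $\mathcal C$.
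\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The first claim is part of Proposition \ref{amalg}. Since $u$ is divergence free and lies in $L^1_t(H^1\cap L^\infty)$, it has a measure-preserving, a.e.\ invertible flow $X_t$, and $\rho(t,X_t(a))=\rho_0(a)$ for a.e.\ $a$ \cite{DL}. Apply Lemma \ref{major} with $\e=1/2$ to normalized Lebesgue measure on large balls. It shows that $\int_0^Tg(t,X_t(a))\,dt<\infty$ for a.e.\ $a$.

For such $a$, split $[0,T]$ into finitely many intervals on which Proposition \ref{holder} applies. We obtain $C,\gamma>0$ such that
\[
d(X_t(a),X'(t))\le C\,d(X_s(a),X'(s))^\gamma
\]
for every trajectory $X'$ and all $s,t$. This proves uniqueness. It also shows that all trajectories passing close to $X_t(a)$ at time $t$ start close to $a$. If $a\notin\p D$, then $\rho(t)=\rho_0(a)$ a.e.\ near $X_t(a)$. Such points $X_t(a)$ form a set of full measure. We take for $D_i(t)$ the largest open set on which $\rho(t)=\rho_i$ a.e.
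\end{proof}

\section{Local regularity}\label{sec6}

In this section $(\rho,u)$ is strong on $[0,T)$. For $z=(t,x)$ with $t\le T$, let $Q_r(z)=(t-r^2,t)\times B_r(x)$. We use the following quantities, which are invariant under \eqref{scaling}:
\[
\dd(z,r):=r^{-1/2}\|\na u\|_{L^2(Q_r(z))},\qquad\Psi(z,r):=r^{-1}\|u\|_{L^4_tL^2_x(Q_r(z))}.
\]
We call a cylinder \emph{$\e$-flat} if $|\rho-\rho_*|\le\e$ on it for some constant $\rho_*\in[1,\kappa]$.

\begin{lem}\label{decay}
There are $\theta\in(0,1/4)$ and $\e_1,C>0$, depending only on $\kappa$, with the following property. If $Q_r(z)$ is $\e_1$-flat and $\dd(z,r)\le\e_1$, then
\[
\Psi(z,\theta r)\le\tfrac12\Psi(z,r)+C\dd(z,r).
\]
\end{lem}

\begin{proof}
Rescale to $Q_1$, and write $\Psi$ and $\dd$ for the values at $r=1$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put
\[
\mathcal Lf:=\chi\curl(-\Delta)^{-1}(\chi\curl f).
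\]
Then $u-\mathcal Lu$ is harmonic in $B_{1/2}$, and $\|\mathcal Lu\|_{H^1}\lesssim\|\na u\|_{L^2(B_1)}$. The operator $\mathcal L$ is of order zero and annihilates gradients, so
\[
\p_t\mathcal L(\rho u)=\mathcal L\dv(\na u-\rho u\otimes u).
\]
Since $\|u\|_{L^2_tL^4_x(Q_1)}\lesssim\Psi+\dd$, we get
\[
\mathsf b:=\sup_t\|\mathcal L(\rho u)\|_{H^{-1}}\lesssim(\Psi+\dd)+(\Psi+\dd)^2 .
\]

Split $\mathcal Lu$ at the frequency $\langle\xi\rangle=\Lambda$. In the low part, write $\rho_*u=\rho u+(\rho_*-\rho)u$. For every $\Lambda>0$ this gives
\[
\|\mathcal Lu(t)\|_{L^2}\lesssim\Lambda^{-1}\|\na u(t)\|_{L^2(B_1)}+\Lambda\mathsf b+\e_1\|u(t)\|_{L^2(B_1)}.
\]
Optimizing in $\Lambda$ at each time, we find $\|\mathcal Lu\|_{L^4_tL^2_x}\lesssim(\mathsf b\dd)^{1/2}+\e_1\Psi$. The harmonic part has norm $O(\theta^{3/2}\Psi)$ in $L^4_tL^2_x(Q_\theta)$. Thus
\[
\Psi(z,\theta)\le C\theta^{1/2}\Psi+C\theta^{-1}\bigl(\e_1\Psi+\dd^{1/2}(\Psi+\dd)^{1/2}+\dd^{1/2}(\Psi+\dd)\bigr).
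\]
Choose $\theta$ and then $\e_1$ small, and apply Young's inequality.
\end{proof}

For $q\ge4$ and $p\in\{4,q\}$, set
\[
\Phi_p(z,r):=r^{1-\frac2p-\frac3{2q}}\|u\|_{L^p_tL^{2q}_x(Q_r(z))}.
\]

\begin{lem}\label{pert}
If $Q_{2r}(z)$ is $\e$-flat, then
\[
\Phi_p(z,r)\le C(\kappa,q)\Bigl(r^{-\frac12-\frac2p}\|u\|_{L^p_tL^2_x(Q_{2r}(z))}+\e\Phi_p(z,2r)+\Phi_4(z,2r)^2\Bigr).
\]
\end{lem}

\begin{proof}
Rescale so that $Q_{2r}(z)=Q_1$. Put $f=(\rho_*-\rho)u\mathbf 1_{Q_1}$, $f_1=\rho u\otimes u\,\mathbf 1_{Q_1}$ and
\[
v=(\rho_*\p_t-\Delta)^{-1}\PP(\p_tf-\dv f_1).
\]
The operator $\p_t(\rho_*\p_t-\Delta)^{-1}\PP$ is bounded on $L^p_tL^{2q}_x$, by maximal regularity for the heat equation. The operator $\na e^{t\Delta}\PP$ maps $L^q$ to $L^{2q}$ with norm $O(t^{-\frac12-\frac3{4q}})$, and $\frac3{4q}<\frac1p$. By Young's inequality in time,
\[
\|v\|_{L^p_tL^{2q}_x(Q_1)}\lesssim\|f\|_{L^p_tL^{2q}_x}+\|f_1\|_{L^2_tL^q_x}.
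\]
The difference $u-v$ solves the homogeneous Stokes system with density $\rho_*$ in $Q_1$. Lemma \ref{stokes} bounds it on $Q_{1/2}$.
\end{proof}

\begin{prop}\label{epsreg}
For each $q\ge4$ there is $\e_q>0$ with the following property. Let $z_0=(T,x_0)$. If some cylinder $Q_r(z_0)$ is $\e_q$-flat and $\limsup_{r\to0}\dd(z_0,r)<\e_q$, then $u\in L^q(Q_r(z_0))$ for some $r>0$.
\end{prop}

\begin{proof}
Iterating Lemma \ref{decay} gives $\limsup_{r\to0}\Psi(z_0,r)\lesssim\e_q$. After translation and rescaling, we may assume that $z_0=(0,0)$, that $Q_1$ is $\e$-flat, and that $\dd(0,1)+\Psi(0,1)\le\e$. Here $\e=C\e_q$.

Let $\mathfrak m=|\na u|^2\mathbf 1_{Q_1}\,dx\,dt$, a measure of mass at most $\e^2$. Apply the weak-type maximal inequality on the line to its images under $|x|$ and under $t$. We find $R\in(\frac14,\frac12)$ and $t_*\in(-\frac12,-\frac14)$ such that
\[
\mathfrak m\{\,||x|-R|<r\}+\mathfrak m\{|t-t_*|<r\}\lesssim\e^2r\qquad\text{for all }r>0 .
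\]
For $z\in(t_*,0)\times B_R$, put
\[
\varrho(z):=\tfrac18\min\{R-|x|,\sqrt{t-t_*}\}.
\]
If $\varrho(z)\le r\le1/2$, then $Q_r(z)\subset Q_1$. Moreover $Q_r(z)$ lies in $\{||x|-R|<9r\}$ or in $\{|t-t_*|<65r^2\}$. Hence $\dd(z,r)\lesssim\e$ for all such $r$. Iterating Lemma \ref{decay} from $r=1/2$ gives
\begin{equation}\label{whit}
\Psi(z,2\varrho(z))\lesssim\e .
\end{equation}

For $t_*<s<0$, let $\mathcal M(s)$ be the supremum of $\Phi_4(z,\varrho(z))$ over $z\in(t_*,s]\times B_R$. Since $u$ is bounded up to time $s$, the function $\mathcal M$ is finite and continuous, and it tends to $0$ as $s\to t_*$. Each cylinder $Q_{2\varrho(z)}(z)$ is covered by a bounded number of cylinders $Q_{\varrho(z')}(z')$ with $t'\le t$ and $\varrho(z')\simeq\varrho(z)$. So Lemma \ref{pert} and \eqref{whit} give
\[
\mathcal M\le C(\e+\e\mathcal M+\mathcal M^2).
\]
For small $\e$, continuity implies that $\mathcal M(s)\lesssim\e$ for all $s<0$.

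Finally, let $\mathcal M_q(s)$ be the supremum of $\varrho(z)^{1/2}\Phi_q(z,\varrho(z))$ over the same set. It is finite, and Lemma \ref{pert} with $p=q$ gives
\[
\mathcal M_q\le C\bigl(\|u\|_{L^\infty_tL^2_x}+\e\mathcal M_q+\mathcal M^2\bigr).
\]
Thus $\mathcal M_q(s)$ stays bounded as $s\to0$, and $u\in L^q(Q_{1/64})$.
\end{proof}

\begin{prop}\label{upgrade}
Let $z_0=(T,x_0)$. Suppose that $X_t^{-1}(x)\to a$ as $(t,x)\to z_0$, that $\rho_0$ is H\"older continuous near $a$, and that $\dd(z_0,r)\to0$ as $r\to0$. Then $x_0$ is regular.
\end{prop}

\begin{proof}
We have $\rho\to\rho_0(a)$ at $z_0$. By Proposition \ref{epsreg}, for every $q<\infty$, $u$ belongs to $L^q$ in some cylinder $Q_r(z_0)$. Below we decrease $r$ finitely many times. Balls $B_r$ are centred at $x_0$, and constants may depend on the solution and on $r$.

\smallskip
\noindent\textbf{(i) The velocity is in $L^2_tC^\gamma_x$.} Since $u\in L^2H^2$ before time $T-r^2$, we have $u\in L^2(0,T;L^{12}(B_r))$. By \eqref{G},
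\[
\|\mathcal N(t,\mu)\|_{L^2(B_r)}\le\|u\|_{L^{12}(B_r)}\|G_\la u\|_{L^{12/5}}\lesssim\mu^{1/8}\|u\|_{L^{12}(B_r)}\|\na u\|_{L^2}.
\]
So \eqref{H1} gives $\|u-w(\cdot,H)\|_{L^1_tL^\infty(B_{r/2})}\lesssim H^{\beta/4}$. Combining this with \eqref{H2} for $H=\sqrt h$, we get for $0<h\le1$
\[
\int_0^T\sup_{x,x'\in B_{r/2},\ |x-x'|\le h}|u(t,x)-u(t,x')|\,dt\lesssim h^{\beta/8}.
\]
Summing over dyadic $h$, we obtain $u\in L^1(0,T;C^{\beta/9}(B_{r/2}))$.

Take $q$ so large that $\gamma:=\frac\beta{27}-\frac2q>0$, and decrease $r$ accordingly. The interpolation inequality $\|u\|_{C^\gamma}\lesssim\|u\|_{C^{\beta/9}}^{1/3}\|u\|_{L^q}^{2/3}$ shows that $u\in L^2(T-r^2,T;C^\gamma(B_r))$.

\smallskip
\noindent\textbf{(ii) The density is H\"older continuous.} Take $\e=2\gamma$ and $N\ge1/\gamma$ in Section \ref{sec4}. We claim that the integrable function
\[
g=C\bigl(1+\|u\|_{C^\gamma(B_r)}^2+\|u\|_{L^\infty(\R^3)}\bigr)
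\]
controls every trajectory that stays in $B_{r/2}$. For $\ell_j\le r/10$, \eqref{c2} follows from the $C^\gamma$ bound. Only finitely many pairs $(n,j)$ remain, and for these the energy bound suffices. Similarly, \eqref{c1} follows from $|u-U_J|\lesssim r_J^\gamma\|u\|_{C^\gamma}$ when $\ell\le r/10$, and from the $L^\infty$ bound otherwise.

Choose $t_1$ so close to $T$ that $\int_{t_1}^Tg\le\delta$, with $\delta$ as in Proposition \ref{holder} for $\vartheta=1/2$, and that $\int_{t_1}^T\|u\|_{L^\infty}dt<r/4$. Then the maps $X_t^{-1}$, $t_1<t<T$, are uniformly $\frac12$-H\"older on $B_{r/4}$. Trajectories in $B_r$ are $\frac12$-H\"older in time, since $u\in L^2_tL^\infty_x$ there. So, in a smaller cylinder and for some $\alpha\in(0,1/2]$,
\begin{equation}\label{rhoH}
|\rho(t,x)-\rho(t',x')|\lesssim\bigl(|x-x'|+|t-t'|^{1/2}\bigr)^\alpha .
\end{equation}

\noindent\textbf{(iii) The velocity is uniformly H\"older continuous.} Take $q\ge10/\alpha$. Let $Q_r(z_0)$ be a cylinder on which \eqref{rhoH} holds and $u\in L^q$. Fix $z\in Q_{r/2}(z_0)$ and put $c=\rho(z)$. The field $V=\PP(\rho u)\in L^\infty_tL^2_x$ satisfies
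\[
\p_tV-c^{-1}\Delta V=\Delta\PP\bigl((1-\rho/c)u\bigr)-\PP\dv(\rho u\otimes u).
\]
Let $\Delta_k$, $k\ge0$, be the homogeneous Littlewood--Paley blocks. For every $M$, the kernel of $\Delta_k\na^i\PP e^{t\Delta/c}$ is
\[
O\bigl(2^{(3+i)k}(1+2^k|x|+4^kt)^{-M}\bigr).
\]
Write Duhamel's formula for $\Delta_kV(z)$. By the energy bound, the initial datum and the sources outside $Q_r(z_0)$ contribute $O(2^{-k})$. Inside $Q_r(z_0)$ we use \eqref{rhoH} and H\"older's inequality. The result is
\[
|\Delta_kV(z)|\lesssim2^{-k}+2^{-k(\alpha-5/q)}\|u\|_{L^q(Q_r)}+2^{-k(1-10/q)}\|u\|_{L^q(Q_r)}^2\lesssim2^{-k\alpha/2}.
\]
Since $V(t)$ is bounded in $L^2(\R^3)$, it follows that $V(t)$ is bounded in $C^{\alpha/2}(B_{r/4})$.

Finally, $\rho u=V+\na p$ with $\na p\in L^\infty_tL^2_x$, and $\dv u=0$ gives
\[
\dv(\rho^{-1}\na p)=-\dv(\rho^{-1}V).
\]
By \eqref{rhoH} and the interior Schauder estimate, $\na p(t)$ is bounded in $C^{\alpha/2}(B_{r/8})$. Hence so is $u(t)$.
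\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal E_1$ be the set of $x$ with $\limsup_{r\to0}\dd((T,x),r)>0$. Consider the subset on which this upper limit exceeds $1/k$. By Vitali's lemma it is covered by balls $B_{5r_i}(x_i)$ with $r_i<h$ and
\[
\sum_ir_i\le k^2\int_{T-h^2}^T\|\na u\|_{L^2}^2\,dt .
\]
Letting $h\to0$ shows that $\mathcal H^1(\mathcal E_1)=0$.

Let $x_0\notin\mathcal E\cup\mathcal E_1$, and write $x_0=X_T(a)$ as in Theorem \ref{thm2}. By \eqref{biH},
\[
d(X_t^{-1}(x),a)\le C\,d(x,X_t(a))^{1/2}\to0\qquad\text{as }(t,x)\to(T,x_0).
\]
If $a\notin F$, Proposition \ref{upgrade} shows that $x_0$ is regular. Therefore
\[
S\subset\mathcal E\cup\mathcal E_1\cup X_T(F\cap\mathcal A),\qquad\mathcal A:=\bigcap_\vartheta\mathcal A_\vartheta .
\]
For each $\vartheta$, the set $\mathcal A$ is a countable union of sets on which $X_T$ is H\"older continuous with exponent $1-\vartheta$. Hence $\dim X_T(F\cap\mathcal A)\le\dim F$, and the theorem follows.
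\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{weight}}
We may take $y=0$. For $0\le\beta\le1/2$ we have the weighted inequalities of Stein and Weiss \cite{SW} and of Stein \cite{St}:
\[
\|\na\Delta^{-1}f\|_{|x|^\beta}\le C\bigl\||x|f\bigr\|_{|x|^\beta},\qquad\|\na^2\Delta^{-1}f\|_{|x|^\beta}\le C\|f\|_{|x|^\beta}.
\]
By interpolation between the two endpoints, $C$ is independent of $\beta$. Since $1/\omega\simeq1+(|x|/L)^\beta$, the same inequalities hold for the weight $1/\omega$.

Let $z=R_\la(f_0+\dv f_1)$, and put
\[
\varphi=(\mathrm{Id}-\PP)(\omega\bar z)=\na\Delta^{-1}(\bar z\cdot\na\omega).
\]
Since $|\na\omega|\le\beta\omega/(L+|x|)$, we have
\[
\|\varphi\|_{1/\omega}+L\|\na\varphi\|_{1/\omega}\le C\beta\|z\|_\omega .
\]
(If $L=\infty$, then $\varphi=0$.) Test the equation with the divergence free field $\omega\bar z-\varphi$, and put $\mathsf e^2=|\la|\|z\|_\omega^2+\|\na z\|_\omega^2$. For $\la\in\mathbb S$,
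\[
\Bigl|\la\int\rho|z|^2\omega+\int|\na z|^2\omega\Bigr|\ge c\,\mathsf e^2 .
\]
Using $L^{-1}\le|\la|^{1/2}$, we obtain
\[
c\,\mathsf e^2\le C\kappa\beta\,\mathsf e^2+C\bigl(|\la|^{-1/2}\|f_0\|_\omega+\|f_1\|_\omega\bigr)\mathsf e,
\]
with absolute constants $c$ and $C$. It suffices to take $\beta=\min\{1/2,\,c/(2C\kappa)\}$. \qed

\subsection{Interior estimates for the Stokes system}
We recall two standard estimates that do not involve the pressure.

\begin{lem}\label{stokes}
\textup{(i)} If $-\Delta v+\na\pi=f$ and $\dv v=0$ in $B_r(y)$, then
\[
|v(y)|\lesssim r^{-3/2}\bigl(\|v\|_{L^2(B_r(y))}+r^2\|f\|_{L^2(B_r(y))}\bigr).
\]
\textup{(ii)} If $\rho_*\p_tv-\Delta v+\na\pi=0$ and $\dv v=0$ in $Q_1$, with a constant $\rho_*\in[1,\kappa]$, then for $1\le p\le\infty$
\[
\|v\|_{L^p_tL^\infty_x(Q_{1/2})}\lesssim\|v\|_{L^p_tL^2_x(Q_1)}.
\]
\end{lem}

\begin{proof}
(i) Take $r=1$. The Stokes potential of $f\mathbf 1_{B_1(y)}$ has kernel $O(|x|^{-1})$, so it is bounded by $C\|f\|_{L^2(B_1(y))}$. Its difference with $v$ is biharmonic in $B_1(y)$, and the interior estimate for biharmonic functions concludes.

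(ii) The field $\curl v$ is caloric, so $\|\curl v\|_{L^\infty(Q_{3/4})}\lesssim\|v\|_{L^1(Q_1)}$. At each time, $-\Delta v=\curl\curl v$ gives
\[
\|v\|_{L^\infty(B_{1/2})}\lesssim\|\curl v\|_{L^\infty(B_{3/4})}+\|v\|_{L^2(B_1)}.\qedhere
\]
\end{proof}

\end{document}
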